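# A short proof of the Martin–Pollack–Smith mean value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The David–Smith function $K^*(n)$ governs how often the reductions of an elliptic curve have exactly $n$ points. Martin, Pollack and Smith proved that it has mean $1$ on all integers and mean $2/3$ on odd integers. We give a one-page proof, with the best known error term $O(\log x)$, by writing each Euler factor of $K^*$ as a nonnegative combination of residue classes. The same identity gives short proofs of their other two theorems, and shows that the error term for the sum over all integers is optimal.

## 1. Introduction

Throughout, $p$ and $\ell$ denote primes, and $[\,\cdot\,]$ is $1$ if the enclosed condition holds and $0$ otherwise. For $n\ge1$, the function of David and Smith [DS] is $K^*(n)=\prod_p f_p(n)$, where

$$
f_p(n)=
\begin{cases}
1-\dfrac{1}{(p-1)^2} & \text{if } p\nmid n(n-1),\\[2ex]
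1-\dfrac{1}{(p-1)^2(p+1)} & \text{if } p\mid n-1,\\[2ex]
\dfrac{p}{p-1}\Bigl(1-\dfrac{1}{p^{\nu}(p-1)}\Bigr) & \text{if } p^\nu\,\|\,n,\ \nu\ge1.
\end{cases}
\tag{1}
$$

This is the function $K^*(n)=K(n)\,n/\phi(n)$ of [MPS, Definition 1.1], with the Kronecker symbol evaluated and $n/\phi(n)$ distributed among the factors.

**Theorem 1.** *Let $x\ge2$ be an integer, and put $B(x)=1+\zeta(2)\prod_{p\le x}(1-1/p)^{-1}$. Then*

$$
\Bigl|\sum_{n\le x}K^*(n)-x\Bigr|\le B(x),
\qquad
\Bigl|\sum_{\substack{n\le x\\ n\text{ odd}}}K^*(n)-\frac x3\Bigr|\le B(x).
$$

*Consequently, for real $x\ge2$ the two sums are $x+O(\log x)$ and $x/3+O(\log x)$.*

### Previous work

With error term $O(x/\log x)$, this is the main theorem of Martin, Pollack and Smith [MPS, Theorem 1.2]. They truncate the product at $\frac1{10}\log x$ and estimate the truncation error on average. They then partition the integers into "configurations", and control the configurations of large modulus by Rankin's method.

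Balasubramanian and Giri [BG, Theorem 2] improved the error term to $O(\log x)$. Theirs is the best result, and the simplest proof, that I know in the literature. They write $K^*(n)$ as a constant times $F^*(n-1)G^*(n)$, with $F^*$ and $G^*$ multiplicative. They prove a general theorem on such correlations, later refined in [BGS], and apply it after computing the Möbius transforms of $F^*$ and $G^*$.

### What is new

The main contribution is the proof in Section 2. It keeps each factor $f_p$ whole, expands it with nonnegative coefficients, and cuts the product at $p\le x$. This removes the following steps of [BG].

* **The factorization into multiplicative functions, the Möbius inversions and the correlation theorem.** The single identity (2) replaces them.
* **The completion of a double divisor sum and the dyadic estimation of its tails.** Our truncated product has mean exactly $1$, and the omitted factors are bounded pointwise by a telescoping product.
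* **The separate computation at $p=2$ and the cancellation against the twin prime constant.** Both arise from dividing by $1-(p-1)^{-2}$, which vanishes at $p=2$. We never divide by it.

The explicit inequalities of Theorem 1 use only geometric series and the Chinese remainder theorem.

Several ingredients are old. Expanding into congruence conditions and counting each with error at most $1$ is the device of Legendre's sieve, and it also underlies [BG]. For odd $p$, the coefficients in (2), divided by the constant term, are the Möbius coefficients found there. That $f_p$ has mean $1$ appears in [MPS], and is explained by Haar measure on $\mathrm{GL}_2(\mathbb Z_p)$ in the appendix to [CDKS]. Truncating an Euler product before averaging is also standard; see, for example, Ford [F].

Section 3 is not needed for Theorem 1. It reproves the other two theorems of [MPS] from the same identity. It also shows that the error term $O(\log x)$ for the sum over all $n$ cannot be replaced by $o(\log x)$, which appears to be new.

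## 2. Proof of Theorem 1

**Step 1: one prime.** For every prime $p$ and every $n\ge1$,

$$
f_p(n)=\frac{p}{(p-1)^2}\Bigl(p-2+\frac{[\,p\mid n-1\,]}{p+1}+\sum_{j\ge1}\frac{p-1}{p^{j}}\,[\,p^j\mid n\,]\Bigr).
\tag{2}
$$

Indeed, in the three cases of (1) the large parenthesis equals $p-2$, $\;p-2+\frac1{p+1}$ and $p-1-p^{-\nu}$ respectively, as required.

Consider any expression $F(n)=\sum_i w_i\,[\,n\equiv r_i \bmod m_i\,]$ with $w_i\ge0$ and $\sum_i w_i<\infty$. Call $M=\sum_i w_i/m_i$ its *mean* and $W=\sum_i w_i$ its *mass*. The number of $n\le x$ in a residue class modulo $m$ differs from $x/m$ by at most $1$. Hence

$$
\Bigl|\sum_{n\le x}F(n)-Mx\Bigr|\le W.
\tag{3}
$$

The expression (2) has mean and mass

$$
M_p=\frac{p}{(p-1)^2}\Bigl(p-2+\frac1{p(p+1)}+\frac1{p+1}\Bigr)=1,
$$

$$
W_p=\frac{p}{(p-1)^2}\Bigl(p-2+\frac1{p+1}+1\Bigr)=\Bigl(1-\frac1p\Bigr)^{-1}\Bigl(1-\frac1{p^2}\Bigr)^{-1}.
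$$

**Step 2: the primes up to $x$.** Multiply out $F=\prod_{p\le x}f_p$ using (2). By the Chinese remainder theorem, residue classes with pairwise coprime moduli intersect in a single class, whose modulus is the product of the moduli. So means multiply and masses multiply. Thus $F$ has mean $1$ and mass $W=\prod_{p\le x}W_p\le B(x)-1$, and (3) gives

$$
x-W\le\sum_{n\le x}F(n)\le x+W.
$$

**Step 3: the primes beyond $x$.** If $n\le x<p$, then $p\nmid n$, so $1-(p-1)^{-2}\le f_p(n)\le1$ by (1). Therefore

$$
1\ge\prod_{p>x}f_p(n)\ge\prod_{k\ge x}\Bigl(1-\frac1{k^2}\Bigr)=1-\frac1x\qquad(n\le x).
$$

Combining this with Step 2 proves the first inequality:

$$
x-W-1\le\Bigl(1-\frac1x\Bigr)(x-W)\le\sum_{n\le x}K^*(n)\le x+W .
$$

To sum over odd $n$, replace $f_2(n)$ by $f_2(n)[\,n\text{ odd}\,]=\frac23[\,n\equiv1\bmod 2\,]$. This has mean $\frac13$ and mass $\frac23\le W_2$. Steps 2 and 3 then give the same bounds with main term $x/3$.

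Finally, Mertens' estimate $\prod_{p\le x}(1-1/p)^{-1}\ll\log x$ [MV, Theorem 2.7] gives $B(x)\ll\log x$. For real $x$, apply the result to $\lfloor x\rfloor$. ∎

**Remark.** The theorem as stated in [MPS] does not even need Mertens' estimate. Since $\frac{k}{k-1}\le\sqrt{\frac{k}{k-2}}$ for $k\ge3$, telescoping over odd $k\le x$ gives $\prod_{p\le x}\frac p{p-1}\le2\sqrt x$. So $B(x)\ll\sqrt x\ll x/\log x$.

## 3. Further consequences of the identity

Write (2) as

$$
f_p(n)=a_p+b_p[\,p\mid n-1\,]+\sum_{j\ge1}\frac{[\,p^j\mid n\,]}{\phi(p^j)},
\qquad
a_p=\frac{p(p-2)}{(p-1)^2},\quad b_p=\frac{p}{(p-1)^2(p+1)}.
$$

For coprime positive integers $d,e$ with $d$ squarefree, put

$$
w(d,e)=\frac1{\phi(e)}\prod_{p\mid d}b_p\prod_{p\nmid de}a_p\ \ge0 .
$$

Put $w(d,e)=0$ for all other pairs. For nonnegative multiplicative functions $\alpha$ and $\beta$, we have

$$
\sum_{d,e}w(d,e)\alpha(d)\beta(e)=\prod_p\Bigl(a_p+b_p\alpha(p)+\sum_{j\ge1}\frac{\beta(p^j)}{\phi(p^j)}\Bigr).
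\tag{4}
$$

To see this, expand the product over $p\le z$ and multiply by $\prod_{p>z}a_p$, which tends to $1$. The result is exactly the part of the left side in which $de$ has no prime factor above $z$. Now let $z\to\infty$ and use monotone convergence.

As special cases of (4),

$$
K^*(n)=\sum_{d\mid n-1,\ e\mid n}w(d,e),
\qquad
\sum_{d,e}\frac{w(d,e)}{de}=\prod_pM_p=1.
\tag{5}
$$

The same expansion with $e$ fixed gives, since $a_p+b_p\le1$,

$$
\sum_d w(d,e)=\frac1{\phi(e)}\prod_{p\nmid e}(a_p+b_p)\le\frac1{\phi(e)}.
\tag{6}
$$

### 3.1. The average over primes

**Theorem 2** ([MPS, Theorem 1.3]). *For fixed $A>1$ and all $x\ge2$,*

$$
\sum_{\ell\le x}K^*(\ell)=\tfrac23C_2J\,\pi(x)+O_A\Bigl(\frac{x}{(\log x)^A}\Bigr),
$$

*where $C_2=\prod_{p>2}\bigl(1-\frac1{(p-1)^2}\bigr)$ and $J=\prod_{p>2}\bigl(1+\frac1{(p-2)(p-1)(p+1)}\bigr)$. The same holds with $K$ in place of $K^*$.*

*Proof.* Let $\pi(x;d,1)$ count the primes $\ell\le x$ with $\ell\equiv1\pmod d$. Uniformly for all $d\ge1$,

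$$
\pi(x;d,1)=\frac{\pi(x)}{\phi(d)}+O_A\Bigl(\frac x{(\log x)^A}\Bigr).
\tag{7}
$$

For $d\le(\log x)^{2A}$ this is the Siegel–Walfisz theorem [MV, Corollary 11.21], which [MPS] also uses. For larger $d$ it is trivial, because $\pi(x;d,1)\le x/d$ and $\phi(d)\gg\sqrt d$.

When $n=\ell$, only $e=1$ and $e=\ell$ occur in (5). So (6) gives

$$
K^*(\ell)=\sum_{d\mid \ell-1}w(d,1)+O(1/\ell).
$$

Sum over $\ell\le x$, using (7) and $\sum_d w(d,1)\le1$. This gives the asymptotic formula, with constant

$$
\sum_d\frac{w(d,1)}{\phi(d)}=\prod_p\Bigl(a_p+\frac{b_p}{p-1}\Bigr)=\tfrac23C_2J
$$

by (4). The statement for $K$ follows because $0\le K^*(\ell)-K(\ell)=K(\ell)/(\ell-1)\le1/(\ell-1)$. ∎

### 3.2. The distribution function

**Theorem 3** ([MPS, Theorem 1.4]). *There is a distribution function $D$ such that $\frac1x\#\{n\le x:K^*(n)\le u\}\to D(u)$ as $x\to\infty$, at every continuity point $u$ of $D$.*

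We use the classical method of approximation by periodic functions, in place of the method of moments.

*Proof.* Let $g_k(n)$ be the part of the expansion (5) of $K^*(n)$ with $de\le k$. Then $g_k$ is periodic and $0\le g_1\le g_2\le\dots\le K^*$. By Theorem 1 and (5), the nonnegative function $K^*-g_k$ has mean value

$$
\delta_k=1-\sum_{de\le k}\frac{w(d,e)}{de}\longrightarrow0 .
$$

Let $D_k(u)$ be the density of $\{n:g_k(n)\le u\}$, and put $D=\inf_kD_k=\lim_kD_k$. The function $D$ is nondecreasing and vanishes for $u<0$. It is right-continuous, since the infima over $k$ and over $v>u$ commute. Each $g_k$ has mean at most $1$, so $D(u)\ge1-1/u$ for $u>0$. Hence $D$ is a distribution function.

For $\varepsilon>0$, the set where $K^*-g_k>\varepsilon$ has upper density at most $\delta_k/\varepsilon$. So the lower and upper densities of $\{n:K^*(n)\le u\}$ both lie between $D_k(u-\varepsilon)-\delta_k/\varepsilon$ and $D_k(u)$. Let $k\to\infty$, and then let $\varepsilon\to0$. ∎

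### 3.3. The error term is optimal

**Theorem 4.** *Let $E(t)=\sum_{n\le t}K^*(n)-t$. Then*

$$
\liminf_{t\to\infty}\frac{E(t)}{\log t}\le\frac{\pi^2}{12}-1<0 .
$$

*Proof.* For coprime $d$ and $e$, count the $n\le t$ with $d\mid n-1$ and $e\mid n$. The count is exactly $\lfloor t/(de)\rfloor$ if $d=1$ or $e>t$, and is at most $\lfloor t/(de)\rfloor+1$ otherwise. Since $w\ge0$, (5) gives

$$
E(t)\le\sum_{d>1,\ e\le t}w(d,e)-\sum_{d,e}w(d,e)\Bigl\{\frac t{de}\Bigr\},
$$

where braces denote the fractional part.

Let $s>0$. Multiply by $st^{-s-1}$ and integrate over $t\ge1$; the left side converges by Theorem 1. In each term of the subtracted sum, keep only the range $t\ge de$. We obtain

$$
s\int_1^\infty\frac{E(t)}{t^{s+1}}\,dt\le
\sum_{d,e}\frac{w(d,e)}{e^s}-\sum_e\frac{w(1,e)}{e^s}-c(s)\sum_{d,e}\frac{w(d,e)}{(de)^s},
\tag{8}
$$

where $c(s)=s\int_1^\infty\{u\}u^{-s-1}\,du$. Since $\{u\}-\frac12$ has a bounded primitive, $c(s)\to\frac12$ as $s\to0^+$.

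The three sums in (8) are instances of (4), with $\beta(e)=e^{-s}$ and with $\alpha(d)$ equal to $1$, $[\,d=1\,]$ and $d^{-s}$ respectively. So each is finite and equals

$$
\zeta(1+s)\prod_p\Bigl(\bigl(a_p+b_p\alpha(p)\bigr)\bigl(1-p^{-1-s}\bigr)+\frac{p^{-s}}{p-1}\Bigr).
$$

The factors are $1+O(p^{-2})$ uniformly for $s\ge0$, and at $s=0$ they equal $1+\alpha(p)/(p^2-1)$. As $s\to0^+$, the three sums are therefore asymptotic to $\zeta(2)/s$, $\;1/s$ and $\zeta(2)/s$. Hence

$$
\limsup_{s\to0^+}\ s^2\int_1^\infty\frac{E(t)}{t^{s+1}}\,dt\le\zeta(2)-1-\frac{\zeta(2)}2=\frac{\pi^2}{12}-1 .
$$

On the other hand, $s^2\int_1^\infty t^{-s-1}\log t\,dt=1$. So if $E(t)\ge\lambda\log t$ for all large $t$, then $\lambda\le\pi^2/12-1$. ∎

## References

[BG] R. Balasubramanian and S. Giri, *The mean-value of a product of shifted multiplicative functions and the average number of points of elliptic curves*, J. Number Theory 157 (2015), 37–53; arXiv:1408.3394.

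[BGS] R. Balasubramanian, S. Giri and P. Srivastav, *On correlations of certain multiplicative functions*, arXiv:1511.02221.

[CDKS] V. Chandee, C. David, D. Koukoulopoulos and E. Smith, *The frequency of elliptic curve groups over prime finite fields*, with an appendix by C. David, G. Martin and E. Smith, arXiv:1405.6923.

[DS] C. David and E. Smith, *Elliptic curves with a given number of points over finite fields*, Compositio Math. 149 (2013), 175–203; corrigendum, Compositio Math. 150 (2014).

[F] K. Ford, *Simple proof of Gallagher's singular series sum estimate*, arXiv:1108.3861.

[MPS] G. Martin, P. Pollack and E. Smith, *Averages of the number of points on elliptic curves*, Algebra & Number Theory 8 (2014), 813–836; arXiv:1208.0919.

[MV] H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I: Classical Theory*, Cambridge University Press, 2007.

Theorem numbers in [BG] and [MPS] refer to the arXiv versions.
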